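\documentclass[prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Normal forms, instabilities and exceptional points of higher order in the cranking model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cranked harmonic oscillator is studied for an arbitrary confining trap, an arbitrary rotation and any dimension $d$. Its instability points are exactly the exceptional points with real spectrum. One counting inequality determines all normal forms that occur there, and it also settles the case of complex frequencies with small imaginary parts. The highest order of an exceptional point is $2d-2$. In three dimensions an axially symmetric trap, rotating about a suitably tilted axis, reaches order four if and only if its axial frequency is at least four times the radial one.
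\end{abstract}

\maketitle

A harmonic trap that is set into rotation can lose its hold on a particle. This limits the cranking description of nuclei, including that of tilted rotation \cite{HN02}, and it governs the centre-of-mass motion of trapped condensates \cite{SB}. For unit mass and $\hbar=1$ the Hamiltonian reads
\beq
H=\tfrac12\,\vec p^{\;2}+\tfrac12\,\vec r\cdot V\vec r-\vec p\cdot S\vec r ,\qquad \vec r\in\mathbb R^d ,
\label{ham}
\eeq
where $V$ is real, symmetric and positive definite, and $S$ is real and antisymmetric. For $d=3$ the last term is $-\vec\Omega\cdot\vec L$, while larger $d$ describes a network of bosonic modes. We call (\ref{ham}) a cranking model, with confinement, $V>0$, as part of the definition. An exceptional point (EP) of order $k\ge2$ is a Jordan block of size $k$ in the matrix of the equations of motion. Our aim is to find all EPs that (\ref{ham}) can have.

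For $d=2$, Heiss and Nazmitdinov \cite{HN07} recognised the two ends of the unstable window as EPs of order two. Rossignoli and Kowalski \cite{RK} listed all planar Jordan forms. Their list has a block of size four, but only for a saddle potential, which does not confine. For $d=3$, Sowi\'nski and Bia{\l}ynicki-Birula \cite{SB} treated an arbitrary axis and described an exponential and an oscillatory window, separated by a stable region. EPs are now familiar in general quadratic boson systems \cite{WC,FCV}, where the signature of the metric permits any order up to $2d$ (cf.\ \cite{SS}). They also enter the spectral and inverse theory of structured matrix polynomials \cite{GLR,LZ,BM}, and blocks of odd size are known to control the focusing of trajectories \cite{ARS}. To our knowledge, it has not been determined which normal forms are compatible with a confining trap.

We first recall the standard framework. With $\xi=(\vec r,i\vec p)$, the classical and the Heisenberg equations of any real quadratic Hamiltonian take the form $i\dot\xi=T\xi$. Here $JT$ is hermitian, and $\frac12\xi^\dagger JT\xi$ is the classical Hamiltonian. For (\ref{ham}), with $A=iS$,
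\beq
T=\begin{pmatrix}-A&1\\ V&-A\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\label{T}
\eeq
As a tool we also admit \emph{complex models}, in which $A$ and $V>0$ are arbitrary hermitian matrices. Block elimination reduces $\omega-T$ to ${\rm diag}(Q(\omega),1)$, where
\beq
Q(\omega)=(\omega+A)^2-V ,
\label{Q}
\eeq
and $\det(\omega-T)=\det Q(\omega)$.

Write $[\xi,\eta]=\xi^\dagger J\eta$. The canonical form of a pair $(T,J)$ is a $J$-orthogonal sum of the following pieces \cite{GLR2}. A \emph{block} $(z,k,\sigma)$ at a real eigenvalue $z$ has a sign $\sigma=\pm1$ and a basis $e_1,\dots,e_k$ with
\beq
(T-z)e_j=e_{j-1},\quad e_0=0,\quad [e_i,e_j]=\sigma\delta_{i+j,k+1}.
\label{block}
\eeq
Non-real eigenvalues have unsigned blocks, equal in size at $z$ and $\bar z$. The form $[\,\cdot,\cdot\,]$ vanishes on each of these two generalised eigenspaces and pairs them without degeneracy. We refer to the collection of all blocks as the \emph{list}.

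The mirror image $(-\bar T,-\bar J)$ has the blocks $(-z,k,(-1)^k\sigma)$ and the non-real eigenvalues $-\bar z$. Any pair, added to its mirror image, is a real Hamiltonian system. The lists of real Hamiltonians are exactly the mirror symmetric ones, and two Hamiltonians are \emph{equivalent}, i.e.\ related by a real linear canonical transformation, if and only if their lists agree \cite{Wil,LR}. For instance, an ordinary oscillator of frequency $b$ has the blocks $(b,1,+)$ and $(-b,1,-)$.

Two counting functions will decide our question. Let $n_\pm$ denote the number of positive or negative eigenvalues of a hermitian form. For real $c$ put
\beq
\nu(c)=n_+\big(J(T-c)\big)-d .
\eeq
By (\ref{block}), a real block contributes to $\nu(c)$ the amount
\beq
\begin{array}{c|cc}
 & c\ne z & c=z\\ \hline
k\ {\rm odd} & \frac12\sigma\,{\rm sgn}(z-c) & -\frac12\\[2pt]
k\ {\rm even} & 0 & \frac12(\sigma-1)
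\end{array}
\label{table}
\eeq
and non-real blocks contribute nothing. Hence
\beq
\nu(c+0)-\nu(c)=\#\{\text{negative blocks at }c\},
\label{jump}
\eeq
and $\nu$ is continuous at $c$ precisely when all blocks at $c$ are even and positive. For a real or complex model, taking the Schur complement of the unit block in $J(T-c)$ gives
\beq
\nu(c)=n_-\big(Q(c)\big).
\label{nuQ}
\eeq
The second function, $m(z)$, is the number of blocks at $z\in\mathbb C$. For real $z$ we leave out of this count the blocks of size one and the negative blocks of size two.

We now bring in confinement. Let $z=\alpha+i\beta$ and $A_\alpha=A+\alpha$. The vectors
\[
\eta=(T-z)(0,u)=\big(u,-(A+z)u\big)
\]
fill a $d$-dimensional subspace of the range of $T-z$, and
\beq
[\eta,(T-\alpha)\eta]=u^\dagger\big(V+3A_\alpha^2+\beta^2\big)u>0
\label{key}
\eeq
for $u\ne0$. On the other hand, restricting the form $J(T-\alpha)$ to this range lowers $n_+$ by exactly $m(z)$. Indeed, for real $z$ the restriction deletes $e_k$ from each block at $z$, where the form is $\sigma\delta_{i+j,k+2}$. This costs one positive direction if $k\ge3$ or if $(k,\sigma)=(2,+)$, and none otherwise. For non-real $z$ it removes $m(z)$ dimensions from one of two dually paired null subspaces, which costs $m(z)$ positive directions. Thus $d+\nu(\alpha)-m(z)\ge d$, and every real or complex model obeys
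\beq
\nu(\re z)\ge m(z)\qquad\text{for all }z\in\mathbb C .
\label{crit}
\eeq
The weaker statement $\nu\ge0$ follows from (\ref{nuQ}) alone and is the known constraint for monic hermitian matrix polynomials \cite{GLR}.

To prove a converse we need a way of adding one coordinate without losing confinement. Guided by the factorisations in \cite{GLR}, we take $z=\alpha+i\beta$ and $C\in\mathbb C^d$, and set
\beq
Q'(\omega)=
\begin{pmatrix}\omega-\bar z&0\\ C&1\end{pmatrix}\!
\begin{pmatrix}1&0\\0&Q(\omega)\end{pmatrix}\!
\begin{pmatrix}\omega-z&C^\dagger\\0&1\end{pmatrix}.
\label{step}
\eeq
This \emph{step at $z$} multiplies the determinant by $(\omega-z)(\omega-\bar z)$. By congruence it preserves $\nu(c)$ for real $c\ne z$. Multiplying out shows that $Q'$ again has the form (\ref{Q}), with
\begin{align}
A'&=\begin{pmatrix}-\alpha&\frac12C^\dagger\\ \frac12C&A\end{pmatrix},\nonumber\\
V'&=\begin{pmatrix}\frac14|C|^2-\beta^2&C^\dagger(\frac12A_\alpha-i\beta)\\
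(\frac12A_\alpha+i\beta)C&V-\frac34CC^\dagger\end{pmatrix}.
\label{Vp}
\end{align}
If $A$ is imaginary and $V$ is real, a step with $\alpha=0$ and imaginary $C$ preserves these properties.

Suppose that $\beta=0$ and $\nu(\alpha)\ge1$, and put $Y=V^{-1/2}A_\alpha$. By (\ref{nuQ}), $YY^\dagger$ has an eigenvalue below one, and therefore so has $Y^\dagger Y$. Choose a unit vector $u$ with $|Yu|<1$, so that $V-A_\alpha uu^\dagger A_\alpha>0$. For $C=i\rho u$ with $\rho>0$, the Schur complement of the upper left entry of $V'$ is
\beq
V-A_\alpha uu^\dagger A_\alpha-\tfrac34\rho^2uu^\dagger .
\eeq
Hence $V'>0$ for small $\rho$. Since
\[
Q'(\alpha)={\rm diag}\big(0,\,Q(\alpha)+\rho^2uu^\dagger\big),
\]
the value $\nu(\alpha)$ is also unchanged for small $\rho$. Thus a confining step is possible wherever $\nu\ge1$. It leaves the whole function $\nu$ intact and can be repeated. For a real model and $\alpha=0$ the matrix $Y^\dagger Y$ is real, so $u$ may be taken real.

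Next we build a model on a single interval $(a,b)$. Let $z_1,\dots,z_n$ satisfy $a<\re z_j<b$ and $\im z_j\ge0$, with repetitions allowed, and write $z^\eps=\re z+i\eps\im z$. Start from the one-dimensional complex model
\[
Q=(\omega-a)(\omega-b),\qquad V=\tfrac14(b-a)^2 ,
\]
and make confining steps at $\re z_1,\dots,\re z_n$. Then keep the vectors $C$ fixed and move the steps to the points $z_j^\eps$. The outcome depends continuously on $\eps$, so it still confines for small $\eps>0$, and
\beq
\det Q=(\omega-a)(\omega-b)\prod_j(\omega-z_j^\eps)(\omega-\bar z_j^\eps).
\label{det}
\eeq
Its function $\nu$ is the indicator function of $(a,b)$. Away from the real $z_j$ this follows by congruence. At a real $z_j$ the negative eigenvalue present for $\eps=0$ survives for small $\eps$, and (\ref{jump}) excludes a second one.

These two facts fix the list. The ends of the interval carry $(a,1,-)$ and $(b,1,+)$. Since $\nu$ is continuous inside the interval, all other real blocks are even and positive. By (\ref{crit}) each eigenvalue then has a single block, whose size is read off from (\ref{det}). We have realised the two ends together with any finite set of positive even blocks and non-real blocks, at distinct eigenvalues with real parts in $(a,b)$, after the imaginary parts have been scaled by a small $\eps$.

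We need two real versions of this model. For $0\le a<b$ we add the mirror image and obtain the matrices $A\oplus(-\bar A)$ and $V\oplus\bar V$. The unitary matrix
\[
\frac1{\sqrt2}\begin{pmatrix}1&i\\1&-i\end{pmatrix}
\]
transforms the first into an imaginary and the second into a real matrix. This gives a cranking model for the pair of intervals $(a,b)$ and $(-b,-a)$.

The second version belongs to a symmetric interval $(-b,b)$ and a mirror symmetric set of blocks. First form the doubled model $\tilde Q$ for $(0,b)$, using only the blocks with positive real part. The real matrix $\tilde Q(0)$ has a two-dimensional kernel for all small $\eps\ge0$. Choose a real orthonormal basis, continuous in $\eps$, whose first vector lies in this kernel. Because $\tilde A$ has zero diagonal, the first row of $\tilde Q(\omega)$ is $(\omega^2,\omega C^\dagger)$ with imaginary $C$. Thus $\tilde Q$ arises from a smaller polynomial $Q$ by a step at $z=0$.

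By (\ref{Vp}), the trap matrix of $Q$ is the lower right block of $\tilde V$ plus $\frac34CC^\dagger$, which is real and positive. Moreover $\det Q=\omega^{-2}\det\tilde Q$ does not vanish at zero. It follows that $Q$ is a cranking model whose $\nu$ is the indicator function of $(-b,b)$. Since $\nu(0)=1$, real steps with $\alpha=0$ now supply the blocks on the imaginary axis, including the one at zero. As before, these steps are chosen at $\eps=0$ and then moved, and $\nu$ and the determinant identify the resulting list.

The interval models can be assembled into larger ones. Call a list \emph{reduced} if each of its real blocks either has size one or is even and positive. Consider a mirror symmetric reduced list that satisfies (\ref{crit}). Let $a_1\le\dots\le a_N$ and $b_1\le\dots\le b_N$ be the positions of its negative and positive blocks of size one. By (\ref{table}),
\beq
\nu(c)=\#\{j:a_j<c\}-\#\{j:b_j\le c\}.
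\eeq
The inequality $\nu(b_j)\ge0$ forces $a_j<b_j$. Consequently $\nu(c)$ is the number of intervals $(a_j,b_j)$ that contain $c$.

This family of intervals is mirror symmetric, because $a_j=-b_{N+1-j}$. The intervals containing zero can have their ends paired anew so that each is symmetric, which does not change $\nu$. The others come in mirror pairs. For each $z$ in the closed first quadrant, (\ref{crit}) allows us to assign the $m(z)$ remaining blocks at $z$ to different intervals containing $\re z$. The direct sum of the corresponding real interval models realises the list, with imaginary parts scaled by any sufficiently small $\eps$.

It remains to remove the restriction to reduced lists. In a general list make the replacements
\begin{align}
(z,2n+1,\sigma)&\to(z,2n,+),\ (z,1,\sigma),\label{odd}\\
(z,2n+2,-)&\to(z,2n,+),\ (z,1,+),\ (z,1,-),\label{even}
\end{align}
where a block of size zero is dropped. The new list is reduced and mirror symmetric. By (\ref{table}) and the definition of $m$, it has the same functions $\nu$ and $m$ as the old one.

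Both replacements are undone by arbitrarily small perturbations. These are instances of the closure relations for conjugacy classes \cite{Dj}, and we give them explicitly for $z=0$. For (\ref{odd}) with $n\ge1$, let $e_1,\dots,e_{2n}$ span the even block and let $f$, with $[f,f]=\sigma$, span the other. Add to $T$ the $J$-hermitian operator
\[
\delta\big(e_n[f,\cdot\,]+f[e_n,\cdot\,]\big),\qquad \delta>0 .
\]
The result is nilpotent and satisfies $T^{2n}e_{2n}=\sigma\delta^2e_1$. It is therefore one block of size $2n+1$ and sign $\sigma$.

For (\ref{even}) with $n\ge1$ take the real Hamiltonian
\beq
\tfrac12p_1^2+\sum_{j=1}^{n-1}x_jp_{j+1}+\delta\big(x_0p_1-\tfrac12p_0^2\big),
\eeq
and for $n=0$ take $-\frac12\delta p_0^2$. At $\delta=0$ its list is the right-hand side of (\ref{even}). For $\delta>0$ the equations of motion are strictly triangular in the order $p_n,\dots,p_0,x_0,\dots,x_n$, and each variable is driven by its predecessor. There is thus a single block of size $2n+2$. It is negative by (\ref{table}), since the Hamiltonian has only $n$ positive squares. For $z>0$ we shift $T$ by $z$ and add the mirror image. Adding the mirror image also treats the pairs of odd blocks at zero. All these perturbations are then real.

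Finally, equivalence to a cranking model survives small perturbations. A Hamiltonian close to (\ref{ham}) can be written as
\[
\tfrac12\,\vec p\cdot M\vec p+\vec p\cdot G\vec r+\tfrac12\,\vec r\cdot W\vec r ,
\]
with $(M,G,W)$ close to $(1,-S,V)$. The canonical substitution $\vec r\to M^{1/2}\vec r$, $\vec p\to M^{-1/2}\vec p$ restores $M=1$. The shift $\vec p\to\vec p-\frac12(G+G^T)\vec r$, made with the new $G$, then leaves only an antisymmetric cross term. Both maps are close to the identity, so the trap matrix stays positive. Hence, whenever the reduced list belongs to a cranking model, the original list does too.

We can now collect our results.

(i) \emph{A real quadratic Hamiltonian with real frequencies is equivalent to a cranking model if and only if it satisfies (\ref{crit}). For arbitrary frequencies (\ref{crit}) is necessary, and it is sufficient once all imaginary parts are multiplied by any small enough $\eps>0$.}

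This is what the preceding construction proves. The real frequencies, the block sizes and the signs are all prescribed exactly. Some restriction on the imaginary parts is unavoidable: (\ref{crit}) does not depend on $\eps$, whereas a cranking model has ${\rm tr}\,T^2=2\,{\rm tr}(A^2+V)>0$, which fails for large $\eps$ if non-real frequencies are present.

(ii) \emph{Prescribe the sizes of all Jordan blocks at one frequency $z$. Let $K$ be their sum, $g$ their number, $g_2$ the number of sizes $\ge2$ and $g_o$ the number of odd sizes. For $z=0$ assume, as mirror symmetry demands, that each odd size occurs an even number of times. This structure occurs in a $d$-dimensional cranking model, at some frequency of the type shown, if and only if}
\beq
\begin{array}{ll}
2d\ge K+2g_2+g_o, & z=0,\\
d\ge K+g_2, & z\ne0\ \text{real},\\
d\ge K+g, & z\ne0\ \text{imaginary},\\
d\ge 2K+g, & \re z\,\im z\ne0 .
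\end{array}
\label{dim}
\eeq

To see this, take $\re z\ge0$ and let $F$ be the number of real eigenvalues above $\re z$, with multiplicity. As $\nu$ vanishes at infinity, (\ref{table}) gives $F\ge\nu(\re z+0)$. Combining (\ref{jump}) and (\ref{crit}) we find $F\ge g$ for non-real $z$ and $F\ge g_2$ for $z>0$. For $z=0$ half of the odd blocks are negative, and $F\ge g_2+g_o/2$. Counting these eigenvalues, those at $z$, and all their symmetric partners yields (\ref{dim}). Conversely, give the blocks at $z$ positive signs as far as mirror symmetry permits. Fill the remaining dimensions with ordinary oscillators of frequency above $\re z$. Then (\ref{dim}) and (\ref{table}) imply (\ref{crit}), and (i) applies.

In particular, for $d\ge2$ the highest order of an EP is exactly $2d-2$, and it is reached at zero frequency. At a non-zero real or imaginary frequency the largest block has size $d-1$, and in a complex quartet it has size $\lfloor(d-1)/2\rfloor$. For $d=2$ only the order two found in \cite{HN07} is possible. For $d=3$ the possible orders are two and four, and order three first appears for $d=4$.

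(iii) \emph{Replace $S$ by $\Omega S$. Call $\Omega_c>0$ an instability point if it lies on the boundary of the set of $\Omega$ for which $T$ has a non-real eigenvalue. This is the case if and only if, at $\Omega_c$, the spectrum is real and $T$ is not diagonalisable. Each real block of size $k\ge2$ splits into $k$ branches}
\beq
\omega\simeq z+\big[\gamma\,(\Omega-\Omega_c)\big]^{1/k},\qquad \gamma\in\mathbb R\setminus\{0\}.
\label{root}
\eeq

The mechanism is that of Krein and Lyubarskii for periodic systems of positive type \cite{KL}, and here the proof is short. With $w=\omega/\Omega$,
\beq
\Omega^{-2}V^{-1/2}QV^{-1/2}=V^{-1/2}(w+A)^2V^{-1/2}-\Omega^{-2}.
\eeq
The first term on the right is hermitian for real $w$. By Rellich's theorem \cite{Kato} it has analytic eigenvalues $\tau_j(w)$ and an analytic eigenbasis near each real $w$. The block sizes at $z$ are therefore the orders of the zeros of the functions $\tau_j(w)-\Omega_c^{-2}$ at $w=z/\Omega_c$. The nearby frequencies solve $\tau_j(w)=\Omega^{-2}$. A simple zero stays real. A zero of order $k\ge2$ gives (\ref{root}), and hence non-real frequencies on at least one side of $\Omega_c$. Since the set of unstable $\Omega$ is open, the claim follows.

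Together, (i) and (iii) classify the instability points in every dimension. Their normal forms are exactly the mirror symmetric, non-diagonalisable lists with real spectrum that obey (\ref{crit}).

(iv) \emph{An axially symmetric trap in three dimensions has an EP of order four, for some angular velocity vector, if and only if its axial frequency is at least four times its radial frequency.}

Take $V={\rm diag}(1,1,v)$ and tilt the axis of rotation by $\theta$ from the symmetry axis. Put $q=1+(v-1)\cos^2\theta$. The general determinant of \cite{SB} becomes
\begin{align}
\det Q={}&\omega^6-(2+v+2\Omega^2)\,\omega^4+B\,\omega^2\nonumber\\
&+(\Omega^2-1)(v-q\Omega^2),\label{3d}\\
B={}&\Omega^4+(3q-v-2)\,\Omega^2+2v+1 .\nonumber
\end{align}
By (\ref{dim}), an EP of order four is the same as a fourfold root at zero. The constant term vanishes at $\Omega^2=1$, where $B=3q+v>0$, and at $\Omega^2=v/q$, where
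\beq
B=\Omega^4-(v+2)\,\Omega^2+5v+1 .
\eeq
This expression vanishes for
\beq
\Omega_\pm^2=\tfrac12\Big(v+2\pm\sqrt{v(v-16)}\Big).
\eeq
The roots are real only for $v\ge16$. They then lie in $(1,v)$, so each corresponds to an actual tilt, which proves the claim.

At the threshold the trap frequencies are $(1,1,4)$, and
\beq
\Omega_c=3,\quad \cos^2\theta=\tfrac{7}{135},\quad \det Q=\omega^4(\omega^2-36).
\label{ex}
\eeq
Expanding (\ref{3d}) at this tilt gives $\omega^4\simeq\frac{64}{27}(3-\Omega)$. For $v>16$ and $\Omega_-^2<v/q<\Omega_+^2$ we have $B<0$ at the upper edge $\Omega^2=v/q$ of the exponential window. One root $\omega^2$ is then negative, and the motion stays unstable across the edge. The stable region that begins there in the picture of \cite{SB} is absent, and by continuity the same holds for nearby triaxial traps.

A remark on hermiticity is in order. In \cite{HN07} the imaginary frequencies were read as a loss of hermiticity of $H$. In the operator sense no such loss occurs, since every real quadratic Hamiltonian is essentially self-adjoint on the Schwartz functions \cite{Fol}. The EPs belong to $T$, and they are visible in the unitary time evolution. Consider an instability point whose largest block has size $k$. By (\ref{T}) no eigenvector has a vanishing position part, so the position rows of $e^{-iTt}$ grow like $t^{k-1}$. The symmetrised second moments of $\vec r$ and $\vec p$, if finite, form a positive definite matrix in every quantum state. Hence $\langle\vec r^{\,2}\rangle$ grows like $t^{2k-2}$. The planar EPs give $t^2$, whereas the tilted trap (\ref{ex}) gives $t^6$.

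To conclude, confinement restricts the EPs of a rotating oscillator only through the count (\ref{crit}). What we have not determined is how large the imaginary parts of a prescribed spectrum may be. That question concerns the interior of the unstable windows and does not affect the classification of the instability points or the bounds (\ref{dim}).

\end{document}
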